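\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\T}{^{\intercal}}
\newcommand{\lfdr}{\mathrm{lfdr}}
\newcommand{\ulfdr}{\overline{\mathrm{lfdr}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title{Removing Unwanted Variation Without\\ Control Genes, Sparsity or Large Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
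We study how to test many genes for association with a covariate in the presence of unmeasured confounders. Existing guarantees rely on control genes, or on large samples together with effects that are sparse or orthogonal to the factor loadings. We show that none of these is needed. In the standard factor-augmented regression model we give a procedure that controls the false discovery rate at every sample size that leaves one residual degree of freedom. The factors, loadings, effect sizes and gene-specific variances are arbitrary, and the proportion of non-null genes need only have a known upper bound below one. Suppose also that the noiseless model is identifiable with a margin, and that the loadings have bounded leverage. Then, as the number of genes grows, the procedure attains the power of an oracle that observes the confounders, even if the sample size stays fixed. An Empirical Bayes version gives valid and consistent upper bounds on all local false discovery rates. We also determine the minimax rate at which unwanted variation can be removed at a fixed sample size, and show that assuming unimodal effects does not improve it.
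\end{abstract}

\section{Introduction}

A differential expression experiment typically measures thousands of genes on a small number of samples, and asks which genes respond to a covariate such as treatment. The samples also differ in ways that were not recorded. When this ``unwanted variation'' is associated with the covariate it biases the test for every gene at once, and multiple testing corrections no longer control the false discovery rate (FDR) \citep{leek2008}.

Factor analysis can find the directions in which the data vary. It cannot say which of them are unwanted, and two kinds of assumption have been used to decide. One is that certain ``control genes'' are known to be null \citep{gagnon2012}. The other is that the effects are sparse \citep{sun2012,wang2017}. \citet{gerard2017} proposed an Empirical Bayes (EB) method, MOUTHWASH, which replaces sparsity by the unimodal prior of \citet{stephens2017}. They evaluated it with 6 to 40 samples and with up to half of the genes non-null. They also found that methods which rank genes alike can disagree greatly about significance: on the same real data, median estimates of the null proportion ranged from 0.28 to 1.00.

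The available theory does not say whether \emph{any} method can be trusted in such experiments. Without control genes, it lets the sample size tend to infinity and requires the effects to be negligible on average, or nearly orthogonal to the loadings (Section~\ref{sec:known}). With few samples, neither the loadings nor the variance of any gene can be estimated consistently. With many non-null genes, effects can resemble confounding. Is calibrated and powerful inference still possible?

Here we show that it is. We describe a procedure, FLOSS, with the following properties.
\begin{enumerate}[noitemsep]
\item It controls the FDR in finite samples. Beyond the model, it assumes only an upper bound $\epsilon<1$ on the proportion of non-null genes (Theorem~\ref{thm:valid}).
\item Under identifiability and leverage conditions, it asymptotically matches the power of an oracle that observes the factors. At a fixed sample size this holds gene by gene, whether one gene is non-null or most genes are (Theorem~\ref{thm:power}).
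\item With $p$ genes and a fixed sample size, its estimate of the factors leaves unwanted variation of order $p^{-1/2}+\epsilon/\sqrt{\log(e+\epsilon^2p)}$. No method does better, even when the effects have a unimodal distribution (Theorems~\ref{thm:rate} and~\ref{thm:lower}).
\item An EB version bounds every local FDR (lfdr) with finite-sample confidence, and asymptotically matches the power of the Bayes rule (Theorem~\ref{thm:eb}).
\end{enumerate}
The first two statements are our main result. The key observation is that the mean vectors of the null genes lie in a hyperplane, and that the number of mean vectors near any hyperplane can be estimated from $t$-statistics with a single degree of freedom. No individual variance or loading has to be estimated.

Our construction draws on several earlier ideas. Retaining every mixing distribution that fits the data is the ``$F$-localization'' of \citet{ignatiadis2022}. Maximizing a $p$-value over a confidence set is due to \citet{berger1994}, and \citet{roquain2022} use confidence sets for an unknown null distribution. Fourier methods for separating null from non-null effects go back to \citet{jin2007}. The closest mathematical result is that of \citet{kotekal2024}, who obtain the rate in item 3 for the location of an empirical null, with a common variance and a majority of null genes. In these terms, we show that the rate survives when the design is latent, every gene has its own unknown variance, and the null genes are a minority.

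FLOSS is intended to establish what is statistically possible. We do not give an efficient algorithm for it, and our constants are far from practical.

A word on notation. We write $\Pi_\V$ for orthogonal projection onto a subspace $\V$, and $\|\cdot\|$ for the Euclidean or operator norm. The standard normal density and distribution function are $\phi$ and $\Phi$. The two-sided tail probability of the $t_\nu$ distribution is $\bar F_\nu(t)$. The positive constants $c$ and $C$ may change from line to line.

\section{Background}

\subsection{The factor-augmented regression model}

Let $Y_j\in\R^n$ hold the expression levels of gene $j$. The model is
\begin{equation}\label{eq:model}
Y_j=X\beta_j+Z\alpha_j+\sigma_jE_j,\qquad E_j\overset{iid}{\sim}N_n(0,I),\qquad j=1,\dots,p .
\end{equation}
The covariate $X\in\R^n$ is observed and scaled so that $\|X\|=1$. The $n\times q$ matrix $Z$ of factors is unobserved and has rank $q\ge1$. The effects $\beta_j$, loadings $\alpha_j\in\R^q$ and standard deviations $\sigma_j>0$ are unknown, and are fixed unless we say otherwise. Other observed covariates, such as an intercept, can be projected out, which reduces $n$ by their number.

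Let $\V_0$ be the column space of $Z$, and $\W_0=\V_0+\R X$. We assume throughout that $X\notin\V_0$ and
\[
\nu:=n-q-1\ge1 .
\]
These are exactly the conditions under which an \emph{oracle} who observes $Z$ can run a $t$-test. If $v_0$ is a unit vector in $\W_0$ orthogonal to $\V_0$, the oracle's statistics are
\[
T_j^*=\frac{|v_0\T Y_j|}{\|\Pi_{\W_0^\perp}Y_j\|/\sqrt\nu}.
\]
We write $\cR^*(\gamma)$ for the genes rejected by the Benjamini--Hochberg (BH) procedure \citep{bh1995} at level $\gamma$, applied to the $p$-values $\bar F_\nu(T_j^*)$.

Let $\pi_0$ be the proportion of null genes, meaning those with $\beta_j=0$. In place of sparsity we assume only that
\begin{equation}\label{eq:eps}
\pi_0\ge1-\epsilon\quad\text{for a specified }\epsilon\in[0,1).
\end{equation}
For example $\epsilon=0.9$ is allowed. It is convenient to measure each gene in units of its own noise:
\[
a_j=Z\alpha_j/\sigma_j,\qquad b_j=\beta_j/\sigma_j,\qquad m_j=a_j+b_jX .
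\]
Every $m_j$ lies in $\W_0$, and gene $j$ is null exactly when $m_j$ lies in the hyperplane $\V_0$ of $\W_0$.

\subsection{Existing guarantees}\label{sec:known}

Factor analysis can recover $\W_0$ even with $n$ fixed \citep[see][]{leek2011}. The difficulty is to locate $\V_0$ within $\W_0$. \citet{wang2017confounder} do this by robust regression. They obtain oracle efficiency when $n,p\to\infty$ and, in our scaling, $p^{-1}\sum_j|\beta_j|\to0$; they leave FDR control unproved. \citet{mckennan2019} allow weaker factors, and \citet{du2023} allow generalized linear models. Both again let $n\to\infty$ and assume sparse effects. \citet{lee2017} and \citet{bing2022} rely on orthogonality between effects and loadings. Finite-sample FDR control for moderated $t$-tests with few samples is available when there are no hidden factors \citep{ignatiadis2026}.

Constant proportions of non-null effects have been treated in problems with an observed design. These include estimation of a null distribution \citep{jin2007,carpentier2021,kotekal2024} and regression with contaminated responses \citep{diakonikolas2026}. If the non-null statistics may have arbitrary distributions, then an oracle who knows the null cannot be mimicked once their proportion is much larger than $1/\log p$ \citep{roquain2022}. We avoid this barrier by using the fact that in \eqref{eq:model} the non-null genes also have Gaussian errors.

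\section{FLOSS}\label{sec:floss}

We retain every candidate for $\V_0$ that the data do not rule out, and then test each gene against all of the candidates. We call this FLOSS ($\boldsymbol F$-\textbf{L}ocalization \textbf{O}ver \textbf{S}ub\textbf{S}paces).

Let $\cA$ be the class of intersections of three open half-spaces of $\R^n$, not necessarily distinct, whose boundaries pass through the origin. These sets are cones. So for $D\in\cA$ the probability that $Y_j\in D$ depends on $m_j$ alone. For a distribution $G$ on $\R^n$ write $P_G=\int N_n(m,I)\,G(dm)$.

Fix the target FDR $\gamma\in(0,1)$, and two tuning parameters $\delta\in(0,\gamma)$ and $\rho\in(0,1]$. Set
\begin{equation}\label{eq:Delta}
\Delta=\frac{C_0\sqrt n+\sqrt{\log(1/\delta)}}{\rho\sqrt p},
\end{equation}
where $C_0$ is the universal constant in Appendix~\ref{app:valid}. The steps are as follows.
\begin{enumerate}
\item Place each gene in a \emph{pilot set} independently with probability $\rho$. Let $\hat P(D)$ be the number of pilot genes with $Y_j\in D$, divided by $\rho p$.
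\item Consider pairs $(\V,G)$, where $\V$ is a $q$-dimensional subspace and $G$ is a distribution on $\V+\R X$. \emph{Retain} the pair if
\begin{equation}\label{eq:retain}
G(\V)\ge1-\epsilon\qquad\text{and}\qquad\sup_{D\in\cA}|\hat P(D)-P_G(D)|\le\Delta .
\end{equation}
If no pair is retained, stop and reject nothing. Otherwise let $\cC$ be the set of retained subspaces, and let $\bar\pi$ be the supremum of $G(\V)$ over retained pairs.
\item Using only the pilot data, choose any $\hat\V\in\cC$ and any $(q+1)$-dimensional $\hat\W\supseteq\hat\V+\R X$. Let $\cU$ be the set of unit vectors in $\hat\W$ that are orthogonal to some member of $\cC$. For each gene outside the pilot set compute
\[
T_j=\frac{\inf_{v\in\cU}|v\T Y_j|}{\|\Pi_{\hat\W^\perp}Y_j\|/\sqrt\nu}.
\]
\item Apply BH at level $(\gamma-\delta)/\bar\pi$ to the $p$-values $\bar F_\nu(T_j)$, giving pilot genes the value $\infty$. Call the rejected set $\cR$.
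\end{enumerate}
Like control genes, the pilot genes are used for adjustment and are not tested. Unlike control genes, they are chosen at random and need not be null. For testing we will take $\rho\to0$. For estimating $\V_0$ or $\pi_0$ one can take $\rho=1$.

\subsection*{Identifiability}

FDR control needs no further assumptions, but power does. For $v\in\R^n$ and a subspace $\V$ define
\[
\|v\|_*^2=\frac1p\sum_{j=1}^p(v\T a_j)^2,\qquad L(\V)=\max\{\|v\|_*:\ v\perp\V,\ \|v\|=1\}.
\]
For a unit vector $v$, $\|v\|_*$ is the root mean square bias that unwanted variation causes in the $z$-scores $v\T Y_j/\sigma_j$. So $L(\V)$ is the largest bias that remains after adjusting for $\V$. Let $\kappa\in(0,1]$.

\begin{condition}\label{c1}
$\dist(X,\V_0)\ge\kappa$, and $\|v\|_*\ge\kappa\|\Pi_{\V_0}v\|$ for all $v$.
\end{condition}
\begin{condition}\label{c2}
For every $v$ with $\|v\|_*>0$, at least $(\epsilon+\kappa)p$ genes have $|v\T m_j|>\kappa\|v\|_*$.
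\end{condition}

Condition~\ref{c1} says that $X$ is not nearly collinear with $Z$, and that each factor has strength at least a constant. The ``strong'' factors of \citet{wang2017confounder} have strength of order $\sqrt n$ on this scale. There is no upper bound, and different factors may have very different strengths.

Condition~\ref{c2} asks that the noiseless model be identifiable, with a margin. Indeed, suppose that another hyperplane of $\W_0$, not containing $X$, held $(1-\epsilon)p$ of the $m_j$. Then it would satisfy \eqref{eq:model} and \eqref{eq:eps} as well as $\V_0$ does, and the two could not be distinguished even from $\E Y$. The condition resembles the plurality rule for invalid instruments \citep{guo2018}. Here are two cases in which it holds.
\begin{enumerate}[label=\roman*),noitemsep]
\item Suppose that whenever $\|v\|_*>0$, at least $(2\epsilon+\kappa)p$ genes have $|v\T a_j|>\kappa\|v\|_*$. Then Condition~\ref{c2} holds for \emph{all} effects satisfying \eqref{eq:eps}, because at most $\epsilon p$ of these genes are non-null. This is a quantitative form of the identification condition of \citet{wang2017confounder}.
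\item Fix $n$, and let $(a_j,b_j)$ be i.i.d.\ with $\E\|a_j\|^2<\infty$. Suppose that $a_j$ gives no mass to any proper subspace of $\V_0$, and that given $a_j$ the law of $b_j$ has no atom except at zero. Then for \emph{every} $\epsilon<1$ there is a $\kappa$ for which both conditions hold with probability tending to one (Appendix~\ref{app:iid}). Any effect distribution that is unimodal at zero is allowed, and it may depend on the loadings.
\end{enumerate}

\subsection{Unknown variances}

Deconvolution usually needs a known noise level. The following lemma removes that need. It shows that a narrow Gaussian kernel in a standardized mean $\theta$ can be estimated, with uniformly small bias, from a $t$-statistic with one degree of freedom.

\begin{lemma}\label{lem:kernel}
Let $0<h\le1$ and $A\ge8$, and let $g_1,g_2$ be independent $N(0,1)$. There is a smooth $F:\R\to\mathbb C$ that vanishes at $\pm\infty$, is real at $0$, and has $M:=\int|F'|\le Ce^{3A/h^2}$ for a universal $C$, with the following property. The function $\psi(\theta)=\E F\{(\theta+g_1)/|g_2|\}$ satisfies $|\psi|\le1$, $\psi(-\theta)=\overline{\psi(\theta)}$, and
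\[
\big|\re\psi(\theta)-e^{-\theta^2/(2h^2)}\big|\le\frac2A\quad(\theta\in\R),\qquad\quad
\im\psi(\theta)\ge\frac{\theta}{4h}-\frac{\theta^2}{h^2}\quad(\theta\ge0).
\]
\end{lemma}
The proof is in Appendix~\ref{app:kernel}. We use the real part to count the genes near a candidate hyperplane, and the imaginary part to detect a tilt of that hyperplane.

\subsection{An Empirical Bayes version}\label{sec:ebdef}

Now suppose that the pairs $(\mu_j,\sigma_j)$, where $\mu_j=X\beta_j+Z\alpha_j$, are i.i.d.\ from an unknown distribution $H_0$ with $H_0(\mu\in\V_0)\ge1-\epsilon$. Effects, loadings and variances may be arbitrarily dependent. In this setting no pilot set is needed.

Call $(\V,H)$ \emph{admissible} if $\dim\V=q$ and $H$ is a distribution on $(\V+\R X)\times(0,\infty)$ with $H(\mu\in\V)\ge1-\epsilon$. Write $Q_H=\int N_n(\mu,\sigma^2I)\,dH$, and
\[
\lfdr_{\V,H}(y)=\frac{\int_{\mu\in\V}N_n(y\mid\mu,\sigma^2I)\,dH}{\int N_n(y\mid\mu,\sigma^2I)\,dH},
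\]
taken to be 1 if undefined. The true lfdr of gene $j$ is $\lfdr_j=\lfdr_{\V_0,H_0}(Y_j)$. EB-FLOSS has three steps.
\begin{enumerate}[noitemsep]
\item Take $\rho=1$ in \eqref{eq:Delta}. Retain an admissible pair if $Q_H$ is within $\Delta$ of the empirical distribution of the $Y_j$ on every affine half-space.
\item Let $\ulfdr_j$ be the supremum of $\lfdr_{\V,H}(Y_j)$ over retained pairs, or 1 if there are none.
\item Sort the genes by increasing $\ulfdr_j$. Reject the longest initial segment over which the average is at most $\gamma-\delta$, as in \citet{suncai2007}.
\end{enumerate}

\section{Theoretical Evaluations}

Sections~\ref{sec:cal}--\ref{sec:power} assume \eqref{eq:model} and \eqref{eq:eps}. The proofs of the theorems are in the Appendix.

\subsection{Calibration}\label{sec:cal}

\begin{theorem}\label{thm:valid}
For all $n\ge q+2$, all $p$, and all values of the parameters, FLOSS has FDR at most $\gamma$. Moreover, with probability at least $1-\delta$, both $\V_0\in\cC$ and $\bar\pi\ge\pi_0$.
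\end{theorem}

This follows quickly from the construction. The work lies in showing that $\cC$ is small.

\subsection{Accuracy of the adjustment}

Define
\[
\ell=\log(1/\Delta),\qquad r=\Delta+\frac{\epsilon}{\sqrt{\log(e+\epsilon/\Delta)}} .
\]
Note that $r\to0$ as $\Delta\to0$, uniformly in $\epsilon$.

\begin{theorem}\label{thm:rate}
Assume Conditions~\ref{c1} and~\ref{c2}. There are constants $c,C$, depending only on $\kappa$, such that if $\Delta\le c$ then the following hold together with probability at least $1-\delta$.
\begin{enumerate}[label=\roman*),noitemsep]
\item $\cC$ contains $\V_0$, and every $\V\in\cC$ has $L(\V)\le Cr$.
\item $\pi_0\le\bar\pi\le\pi^+$, where $\pi^+:=\min\big\{1,\ p^{-1}\#\{j:|b_j|\le\ell^{-1/4}\}+C\ell^{-1/4}\big\}$.
\item If Step 2 is run with a dimension smaller than $q$, no pair is retained.
\end{enumerate}
\end{theorem}

The constants do not depend on $n$ or $q$. Taking $\rho=1$, part i) shows that unwanted variation can be removed consistently whenever $n=o(p)$. Part ii) shows that $\bar\pi$ is a conservative estimate of $\pi_0$, and is consistent unless the non-null effects accumulate at zero. Part iii) shows that $q$ need not be known: one can use the smallest dimension at which a pair is retained. Under the assumptions of Theorem~\ref{thm:rate}, Theorems~\ref{thm:valid} and~\ref{thm:power} continue to hold with this choice, since all three are proved on the same event.

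The logarithm in $r$ cannot be avoided.

\begin{theorem}\label{thm:lower}
Fix $\epsilon_0<1$. There are constants $\kappa,c,C$, depending only on $\epsilon_0$, for which the following holds whenever $\epsilon\le\epsilon_0$, $n\ge q+2$ and $p\ge Cq$. For every estimator $\hat\V$ of dimension $q$ there are parameters satisfying \eqref{eq:eps} and Conditions~\ref{c1} and~\ref{c2} such that, with probability at least $1/4$,
\begin{equation}\label{eq:lower}
L(\hat\V)\ge c\left\{\frac1{\sqrt p}+\frac{\epsilon}{\sqrt{\log(e+\epsilon^2p)}}\right\}.
\end{equation}
The same minimax bound holds in the model where the $\alpha_j$ and $\sigma_j$ are known, and the $\beta_j$ are i.i.d.\ from an unknown distribution that is unimodal at zero and has mass at least $1-\epsilon$ there.
\end{theorem}

With $\rho=1$ and $\delta$ fixed we have $\Delta\asymp\sqrt{n/p}$. The two theorems therefore give the minimax rate for every $\epsilon\le\epsilon_0$ when $n$ is bounded. They also match for growing $n$, provided $\epsilon^2p\ge n^{1+c}$ for a fixed $c>0$. The final sentence of Theorem~\ref{thm:lower} concerns the prior assumed by MOUTHWASH. The hard case has one factor that loads equally on all genes, as library size does.

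\subsection{Power}\label{sec:power}

To obtain a guarantee for every gene we add a bound on leverage.

\begin{condition}\label{c3}
$|v\T a_j|\le B\|v\|_*$ for all $v$ and all $j$.
\end{condition}
This holds if the vectors $\alpha_j/\sigma_j$ are bounded and their second moment matrix has eigenvalues bounded away from zero. It implies $q\le B^2$.

\begin{theorem}\label{thm:power}
Assume Conditions~\ref{c1}--\ref{c3}, and $\Delta\le c$ as in Theorem~\ref{thm:rate}. Let $\eta,\gamma'\in(0,1)$ satisfy $\gamma'\le(1-\eta)^2(\gamma-\delta)/\pi^+$. Let $1\le R\le p$, and put $\Lambda=\min\{\nu,\log(ep/(\gamma'R))\}$. Then for every gene $j$,
\[
\Pr(j\in\cR)\ \ge\ \left(1-\delta-\frac{2\rho}{\eta}-\frac{Cr\Lambda}{\eta^2}\right)\Pr\big\{j\in\cR^*(\gamma'),\ |\cR^*(\gamma')|\ge R\big\},
\]
where $C$ depends only on $\kappa$ and $B$.
\end{theorem}

\begin{corollary}\label{cor}
Let $p\to\infty$ with $n=o(p)$, and assume Conditions~\ref{c1}--\ref{c3} with $\kappa$ and $B$ fixed. Take $\delta=1/p$ and $\rho=\{(n+\log p)/p\}^{1/4}$, and fix $\gamma'<\gamma$.
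\begin{enumerate}[label=\roman*),noitemsep]
\item If $n$ is bounded, then $\Pr(j\in\cR)\ge\{1-o(1)\}\Pr\{j\in\cR^*(\gamma')\}$, uniformly over genes and parameters.
\item In general, the expected number of true discoveries in $\cR$ is at least that in $\cR^*(\gamma')$, minus $o(p)$.
\end{enumerate}
Both statements extend to every fixed $\gamma'<1$ with $\gamma'\limsup\pi^+<\gamma$.
\end{corollary}
\begin{proof}
Here $\delta$, $\rho$, $\Delta$ and $r$ tend to zero, and a small fixed $\eta$ is allowed in Theorem~\ref{thm:power}. For i) take $R=1$ and use $\Lambda\le\nu$. For ii) take $R=\lceil rp\rceil=o(p)$, so that $r\Lambda\le r\log\{e/(\gamma'r)\}\to0$, and sum over the non-null genes.
\end{proof}

When $\pi^+-\pi_0\to0$, the last sentence of the corollary says that FLOSS matches an oracle who knows $\pi_0$ as well as $Z$.

\subsection{Local false discovery rates}

\begin{theorem}\label{thm:eb}
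Assume the model of Section~\ref{sec:ebdef}, with $n\ge q+2$.
\begin{enumerate}[label=\roman*),noitemsep]
\item With probability at least $1-\delta$, $\ulfdr_j\ge\lfdr_j$ for all $j$. The FDR of EB-FLOSS is at most $\gamma$.
\item Fix $n$, $X$, $Z$ and $H_0$, and suppose that $H_0(\mu\in\V)<1-\epsilon$ for every $q$-dimensional $\V\ne\V_0$. Let $p\to\infty$ with $\delta=1/p$. Then
\[
\frac1p\sum_{j=1}^p\E\,|\ulfdr_j-\lfdr_j|\to0 .
\]
Further, fix $\gamma'<\gamma$, and take any rule whose posterior expected false discovery proportion is at most $\gamma'$. The rule may depend on $Z$ and $H_0$. Its expected number of true discoveries exceeds that of EB-FLOSS by at most $o(p)$.
\end{enumerate}
\end{theorem}

Part ii) needs no moment, smoothness, shape or independence assumption on $H_0$.

\section{Discussion}

Control genes, sparsity and large samples are not needed for calibrated and asymptotically powerful inference in the presence of unwanted variation. If the confounders could be identified, with a margin, from noiseless data, then enough genes and one residual degree of freedom suffice.

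The results also show what the usual assumptions buy. When a fixed proportion of genes is non-null, the best possible worst-case accuracy is of order $1/\sqrt{\log p}$. An analysis that assumes only \eqref{eq:eps} may therefore need very many genes to approach the oracle, and a unimodal prior does not change this. Faster rates may be available under more structure, for example when effects are independent of the loadings and no combination of the loadings is constant across genes.

Several questions remain. For a given $\V$, the constraints \eqref{eq:retain} are linear in $G$, but we do not know how to search over $\V$ efficiently. Our proofs use Gaussian errors that are independent across genes. Finally, when $n$ grows, our upper and lower bounds need not match for small $\epsilon$, and we have not determined exactly when the gene-by-gene guarantee of Corollary~\ref{cor}~i) is attainable.

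\appendix
\section{Supplementary Materials}

All suprema and selections below are over Borel subsets of Polish spaces, so they can be taken to be universally measurable. We do not mention measurability again.

\subsection{Proof of Lemma~\ref{lem:kernel}}\label{app:kernel}

Let $\Omega=A/h^2$ and $\chi(x)=\min\{1,(2-x)_+\}$, and let $I_0$ be the modified Bessel function. Define
\[
F(t)=h\int_0^\infty I_0\big(\omega\sqrt{1-h^2}\big)\,\chi(\omega/\Omega)\,e^{i\omega t}\,d\omega .
\]
Then $F$ is smooth, vanishes at $\pm\infty$, and is real at $0$. Its derivative is the Fourier transform of a Lipschitz function $k$ supported on $[0,2\Omega]$. Since $0\le I_0'(x)\le I_0(x)\le e^x$ for $x\ge0$, we have $|k|+|k'|\le C\Omega e^{2\Omega}$. By Cauchy--Schwarz and Plancherel,
\[
M^2\le C\int(1+t^2)|F'(t)|^2dt\le C\int(|k|^2+|k'|^2)\le Ce^{6\Omega}.
\]

To compute $\psi$, integrate out $g_1$ and substitute $\omega=\tau|g_2|$. Writing $x=\tau\sqrt{1-h^2}$, we get
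\[
\psi(\theta)=\int_0^\infty e^{i\tau\theta}\,2h\phi(h\tau)\int_0^\infty\chi(\tau w/\Omega)\;we^{-(w^2+x^2)/2}I_0(xw)\,dw\,d\tau .
\]
Now $2h\phi(h\tau)$ is the density of $|g|/h$ for $g\sim N(0,1)$. Also $we^{-(w^2+x^2)/2}I_0(xw)$ is the density of $\|(x,0)+g'\|$ for $g'\sim N_2(0,I)$. Hence, with $g$ and $g'$ independent,
\[
\psi(\theta)=\E\big[e^{i\tau\theta}J\big],\qquad\tau=|g|/h,\quad J=\chi(\tau w/\Omega)\in[0,1],\quad 0\le w\le\tau+\|g'\| .
\]
This gives $|\psi|\le1$ and the symmetry. We have $h^2\E(\tau w)\le\E g^2+\E|g|\,\E\|g'\|=2$, so $\Pr(J<1)\le2/A$ by Markov's inequality. Since $\E\cos(\tau\theta)=e^{-\theta^2/(2h^2)}$, the bound on the real part follows.

For the imaginary part, use $\sin s\ge s-s^2$ for $s\ge0$. This gives $\im\psi(\theta)\ge\theta\,\E(\tau J)-\theta^2/h^2$ for $\theta\ge0$. By Cauchy--Schwarz, $h\,\E(\tau J)\ge\E|g|-\sqrt{2/A}\ge0.79-0.5>1/4$. \qed

\subsection{Proof of Theorem~\ref{thm:valid}}\label{app:valid}

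We use the following standard inequality. Let $(\xi_j,Y_j)$ be independent pairs with $\xi_j\in\{0,1\}$, and let $\mathcal D$ be a class of sets with VC dimension at most $d$. Then with probability at least $1-\delta$,
\begin{equation}\label{eq:vc}
\sup_{D\in\mathcal D}\Big|\sum_{j=1}^p\big\{\xi_j1_D(Y_j)-\E\,\xi_j1_D(Y_j)\big\}\Big|\le\sqrt p\,\big\{C\sqrt d+\sqrt{\log(1/\delta)}\big\},
\end{equation}
where $C$ is universal. This follows from symmetrization and chaining \citep[Section 8.3]{vershynin2018}, and the bounded differences inequality. None of these steps needs identical distributions. Both $\cA$ and the class of affine half-spaces have VC dimension at most a universal multiple of $n$. We choose $C_0$ in \eqref{eq:Delta} so that $C\sqrt d\le C_0\sqrt n$ for both.

Let $G_0$ be the empirical distribution of $m_1,\dots,m_p$, and let $\xi_j$ indicate the pilot genes. Since the sets in $\cA$ are cones, $\E\hat P(D)=P_{G_0}(D)$. So the event
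\[
\cE=\Big\{\sup_{D\in\cA}|\hat P(D)-P_{G_0}(D)|\le\Delta\Big\}
\]
has probability at least $1-\delta$. On $\cE$ the pair $(\V_0,G_0)$ is retained, so $\V_0\in\cC$ and $\bar\pi\ge\pi_0$.

Condition on the pilot set and its data, and suppose that $\cE$ holds. The remaining $p$-values are then independent. Since $\dim\hat\W=q+1$, some unit vector $v\in\hat\W$ is orthogonal to $\V_0$, and this $v$ is in $\cU$. For a null gene outside the pilot set, $v\T Y_j/\sigma_j$ is $N(0,1)$. It is independent of $\|\Pi_{\hat\W^\perp}Y_j\|^2/\sigma_j^2$, which is noncentral $\chi^2_\nu$ and so is stochastically at least $\chi^2_\nu$. Hence every null $p$-value $P_j$ satisfies $\Pr(P_j\le u)\le u$ for all $u\ge0$.

Put $\gamma_1=(\gamma-\delta)/\bar\pi$, and let $R_j$ be the number of rejections when $P_j$ is replaced by $0$. By the usual argument for BH, the conditional FDR is
\[
\sum_{j\text{ null}}\E\,\frac{1\{P_j\le\gamma_1R_j/p\}}{R_j}\le\pi_0\gamma_1\le\gamma-\delta .
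\]
The complement of $\cE$ contributes at most $\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

We work on $\cE$. Constants depend only on $\kappa$, and $\Delta$ is taken small enough where needed. Let $\varsigma(x)=2\Phi(x)-1$, which is the expected sign of a $N(x,1)$ variable. It is odd, increasing and 1-Lipschitz. We will use the standard fact that, for subspaces of equal dimension,
\begin{equation}\label{eq:angle}
\|\Pi_\V-\Pi_{\V'}\|=\max\{\|\Pi_{\V'}v\|:v\perp\V,\ \|v\|=1\}.
\end{equation}

Fix a retained pair $(\V,G)$. Then
\begin{equation}\label{eq:close}
\sup_{D\in\cA}|P_G(D)-P_{G_0}(D)|\le2\Delta .
\end{equation}
Let $\W\supseteq\V+\R X$ have dimension $q+1$, and let $v$ be a unit vector in $\W$ orthogonal to $\V$. Since $\V^\perp=\W^\perp\oplus\R v$,
\begin{equation}\label{eq:split}
L(\V)\le\|v\|_*+L(\W).
\end{equation}

\paragraph{The residual directions.} We first show that
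\begin{equation}\label{eq:resid}
L(\W)\le C\Delta\qquad\text{and}\qquad\|\Pi_\W-\Pi_{\W_0}\|\le C\Delta .
\end{equation}
Let $u\perp\W$ be a unit vector. We need to bound $\|u\|_*$ and $\|\Pi_{\W_0}u\|$, and both vanish if $u\perp\W_0$. Otherwise write $u=u_0\cos\vartheta+w\sin\vartheta$, with unit vectors $u_0\perp\W_0$ and $w\in\W_0$, and $0<\vartheta\le\pi/2$. Such a $u_0$ exists even when $\vartheta=\pi/2$, because $\nu\ge1$.

Both $u$ and $u_0$ are orthogonal to $X$, so $w$ is too. By Bessel's inequality,
\[
\|\Pi_{\V_0}w\|^2=1-(w\T v_0)^2\ge(X\T v_0)^2\ge\kappa^2 .
\]
Hence $\|w\|_*\ge\kappa^2$ by Condition~\ref{c1}. Also $\|u\|_*=\|w\|_*\sin\vartheta$.

Let $D=\{y:|u\T y|>|u_0\T y|\}$. This is the set on which $(u+u_0)\T y$ and $(u-u_0)\T y$ have the same nonzero sign, so it is a disjoint union of two sets in $\cA$. The vectors $u\pm u_0$ are orthogonal. So for $y\sim N_n(m,I)$,
\[
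2\Pr(y\in D)-1=\varsigma\Big(\frac{(u+u_0)\T m}{2\cos(\vartheta/2)}\Big)\,\varsigma\Big(\frac{(u-u_0)\T m}{2\sin(\vartheta/2)}\Big).
\]
Under $G$ we have $u\T m=0$, and the right side is at most $0$. Under $G_0$ we have $u_0\T m=0$, and it equals
\[
\varsigma\{\sin(\vartheta/2)\,w\T m\}\,\varsigma\{\cos(\vartheta/2)\,w\T m\}\ge0 .
\]
By Condition~\ref{c2}, at least $\kappa p$ genes have $|w\T m_j|>\kappa\|w\|_*$. Using $\sin(\vartheta/2)\ge\frac12\sin\vartheta$ and \eqref{eq:close}, we obtain
\[
\kappa\,\varsigma(\kappa\|u\|_*/2)\,\varsigma(\kappa^3/\sqrt2)\le8\Delta .
\]
For small $\Delta$ this gives $\|u\|_*\le C\Delta$, and then $\|\Pi_{\W_0}u\|=\sin\vartheta\le C\Delta$. This proves \eqref{eq:resid}.

\paragraph{Counting genes near $\V$.} Fix a unit vector $u\perp\W$, and put $T(y)=v\T y/|u\T y|$. Take $F$, $\psi$ and $M$ from Lemma~\ref{lem:kernel}, and note that $\sup|F|\le M$. We have
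\begin{equation}\label{eq:layer}
F(T)=F(0)+\int_0^\infty F'(x)1\{T>x\}\,dx-\int_{-\infty}^0F'(x)1\{T<x\}\,dx .
\end{equation}
Up to a Lebesgue null set, each set in these integrals is an intersection of two half-spaces through the origin. By \eqref{eq:close}, the means of $F(T)$ under $P_G$ and $P_{G_0}$ differ by at most $2M\Delta$.

Write $\E_m$ for expectation under $N_n(m,I)$. The total variation distance between $N(x,1)$ and $N(0,1)$ is at most $|x|/2$. Therefore
\begin{equation}\label{eq:perturb}
|\E_mF(T)-\psi(v\T m)|\le M|u\T m| .
\end{equation}
The right side vanishes under $G$. Under $G_0$ its mean is at most $M\|u\|_*\le CM\Delta$, because $u\T m_j=u\T a_j$. Taking real parts, and using $v\T m=0$ for $m\in\V$, we get
\[
G(\V)\le\int e^{-(v\T m)^2/(2h^2)}dG\le\frac1p\sum_je^{-(v\T m_j)^2/(2h^2)}+\frac4A+CM\Delta .
\]
For any $A\in[8,\ell/6]$ we may take $h^2=6A/\ell$. Then $M\Delta\le C\sqrt\Delta$, and so
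\begin{equation}\label{eq:count}
G(\V)\le\frac1p\sum_j\exp\Big\{-\frac{\ell\,(v\T m_j)^2}{12A}\Big\}+\frac4A+C\sqrt\Delta .
\end{equation}
Take $A=16/\kappa$, so that the last two terms sum to at most $\kappa/2$. If $\|v\|_*>0$, then Condition~\ref{c2} and $G(\V)\ge1-\epsilon$ give
\[
1-\epsilon\le(1-\epsilon-\kappa)+\exp\{-\kappa^3\ell\|v\|_*^2/192\}+\kappa/2 .
\]
Hence, for a constant $C_1$,
\begin{equation}\label{eq:crude}
\|v\|_*\le C_1/\sqrt\ell .
\end{equation}
By \eqref{eq:angle}, \eqref{eq:split}, \eqref{eq:resid} and Condition~\ref{c1}, $\|\Pi_\V-\Pi_{\V_0}\|\le L(\V)/\kappa\le\kappa/2$. It follows that
\begin{equation}\label{eq:vX}
|v\T X|=\dist(X,\V)\ge\kappa/2 .
\end{equation}

\paragraph{Proof of i).} We sharpen \eqref{eq:crude} to $\|v\|_*\le Cr$. Assume $\|v\|_*>0$, and set
\[
\lambda=\|\Pi_{\V_0}v\|,\qquad z=\Pi_{\V_0}v/\lambda,\qquad z'=z-\lambda v-(u\T z)u .
\]
By Condition~\ref{c1}, \eqref{eq:resid} and \eqref{eq:crude}, both $\lambda$ and $|u\T z|$ are at most $1/2$. The vector $z'$ is orthogonal to $u$ and $v$, and $1/2\le\|z'\|^2\le1$. Since $z\T a_j=v\T a_j/\lambda$,
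\begin{equation}\label{eq:instr}
\Big|\frac{(z')\T a_j}{\|z'\|}-\lambda'v\T a_j\Big|\le|u\T a_j|,\qquad\text{where }\lambda'=\frac{\lambda^{-1}-\lambda}{\|z'\|}\ge\frac3{4\lambda}.
\end{equation}

Use Lemma~\ref{lem:kernel} with $A=8$ and a value of $h$ to be chosen. Consider
\[
f(y)=\operatorname{sign}\{(z')\T y\}\,\im F\{T(y)\} .
\]
Because $\im F(0)=0$, \eqref{eq:layer} expresses $f$ through intersections of three half-spaces. So its means under $P_G$ and $P_{G_0}$ differ by at most $4M\Delta$. By orthogonality,
\[
\E_mf=\varsigma\{(z')\T m/\|z'\|\}\,\im\E_mF(T).
\]
Under $G$ this is zero for $m\in\V$, and is at most 1 in absolute value otherwise. So $\int f\,dP_G\le\epsilon$.

Under $G_0$, use \eqref{eq:perturb} to replace $\E_mF(T)$ by $\psi(v\T m)$, at a total cost of $CM\Delta$. The non-null genes then contribute at least $-\epsilon$. For the null genes $m_j=a_j$, and we apply \eqref{eq:instr} at a total cost of $C\Delta$. Since $\varsigma$ and $\im\psi$ are odd, we find
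\[
\frac1p\sum_{j\text{ null}}\varsigma(\lambda'|v\T a_j|)\,\im\psi(|v\T a_j|)\le2\epsilon+Ce^{24/h^2}\Delta .
\]
By Condition~\ref{c2} and \eqref{eq:eps}, at least $\kappa p$ null genes have $|v\T a_j|>\kappa\|v\|_*\ge\kappa^2\lambda$. Put $x=\|v\|_*/h$ and $c_1=\kappa^2\varsigma(3\kappa^2/4)/4$. The lower bound on $\im\psi$ in Lemma~\ref{lem:kernel} now gives
\[
c_1x-x^2\le2\epsilon+Ce^{24/h^2}\Delta .
\]
Choose $h^{-2}=\max\{1,c_2\log(e+\epsilon/\Delta)\}$ with $c_2\le1/24$. The right side is then at most $C(\epsilon+\Delta)$. Also $h^{-2}\le\max(1,2c_2\ell)$, so \eqref{eq:crude} gives $x\le c_1/2$ once $c_2$ and $\Delta$ are small enough. The left side is then at least $c_1x/2$. Hence $\|v\|_*\le Ch(\epsilon+\Delta)\le Cr$. With \eqref{eq:split} and \eqref{eq:resid} this proves i).

\paragraph{Proof of ii).} Take $A=\ell^{1/4}$ in \eqref{eq:count}. By \eqref{eq:crude} and Markov's inequality, at most $Cp\ell^{-1/2}$ genes have $|v\T a_j|>\kappa\ell^{-1/4}/4$. By \eqref{eq:vX}, any other gene with $|b_j|>\ell^{-1/4}$ has $|v\T m_j|\ge\kappa\ell^{-1/4}/4$. Its term in the sum in \eqref{eq:count} is at most $\exp(-c\ell^{1/4})$. So $G(\V)\le\pi^+$ for every retained pair. The bound $\bar\pi\ge\pi_0$ was shown in Appendix~\ref{app:valid}.

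\paragraph{Proof of iii).} Suppose that $(\V',G)$ is retained with $\dim\V'<q$. Take a $q$-dimensional $\V\supseteq\V'+\R X$. Then $(\V,G)$ is retained and $X\in\V$, which contradicts \eqref{eq:vX}. \qed

\subsection{Two elementary bounds}

\begin{lemma}\label{lem:elem}
Let $g\sim N(0,1)$.
\begin{enumerate}[label=\roman*),noitemsep]
\item For all $\theta\in\R$ and $x>0$, $\Pr\{|\theta+g|\le x(1+|\theta|)\}\le Cx$, where $C$ is universal.
\item For $t\ge0$ and $0<s\le1/4$,
\[
\bar F_\nu\{(1-s)t\}\le\bar F_\nu(t)\exp\big[4s\min\{\nu,\log(e/\bar F_\nu(t))\}\big].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For i) we may assume $x\le1/4$. The probability is then at most $2x(1+|\theta|)\,\phi\{(3|\theta|-1)_+/4\}\le Cx$.

For ii), write $\bar F_\nu(t)=\Pr(|g|>tS)$, where $\nu S^2\sim\chi^2_\nu$ is independent of $g$. The density of $S$ is proportional to $x^{\nu-1}e^{-\nu x^2/2}$, so $\Pr\{S\le(1-s)x\}\ge(1-s)^\nu\Pr(S\le x)$. This gives $\bar F_\nu\{(1-s)t\}\le e^{2s\nu}\bar F_\nu(t)$. Next, the likelihood ratio of $g/(1-s)$ to $g$ is at most $e^{sx^2}$. H\"older's inequality with exponent $1/(4s)$ gives
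\[
\bar F_\nu\{(1-s)t\}\le(\E e^{g^2/4})^{4s}\bar F_\nu(t)^{1-4s}=\bar F_\nu(t)\{\sqrt2/\bar F_\nu(t)\}^{4s}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We match moments by duality, a standard device \citep[e.g.][]{cai2011,carpentier2021}. Without the unimodality constraint the resulting bound is essentially that of \citet{kotekal2024}. The next lemma shows that the constraint costs nothing.

\begin{lemma}\label{lem:moments}
Let $0<s\le1/10$ and $M>0$, let $K\ge1$ be an integer, and put $d=sM/(20K)$. There is a random variable $\beta\in[-M,M]$, unimodal at zero and with $\Pr(\beta\ne0)\le s$, such that $\E(d+\beta)^k=0$ for all odd $k\le K$.
\end{lemma}
\begin{proof}
Let $\beta=0$ with probability $1-s$. Otherwise draw $\beta$ from a mixture of uniform distributions on the intervals between $0$ and $a$, for $|a|\le M$, where $a=0$ gives a point mass. All these laws are unimodal at zero. The vectors of odd moments of $d+\beta$, up to order $K$, form a compact convex set. Suppose that it does not contain the origin. By separation there is an odd polynomial $P$, of degree at most $K$, with
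\[
(1-s)P(d)+\frac sa\int_0^aP(d+x)\,dx>0\qquad\text{for all }|a|\le M .
\]
At $a=0$ this reads $P(d)>0$, and we scale so that $P(d)=1$.

The polynomial $\int_d^yP$ is even in $y$ and vanishes at $\pm d$. So it equals $(y^2-d^2)U(y)$ for an even polynomial $U$. Setting $y=d+a$ in the last display gives $(y+d)U(y)>-1/s$ for $|y|\le M/2$. Let $D(y)=yU(y)$. This is odd, has degree at most $K$, and satisfies $D(d)=P(d)/2=1/2$. Using the inequality at both $y$ and $-y$, we get
\[
|D(y)|\le2/s\qquad\text{for }2d\le|y|\le M/2 .
\]
Let $D_*$ be the maximum of $|D|$ on $[-M/2,M/2]$. Bernstein's inequality for polynomials states that $|D'(y)|\le KD_*/\sqrt{M^2/4-y^2}$. This is at most $4KD_*/M$ for $|y|\le M/4$. So $|D(y)|\le8dKD_*/M<D_*$ for $|y|\le2d$, and therefore $D_*\le2/s$. But then $1/2=D(d)\le4dKD_*/M\le2/5$, a contradiction.
\end{proof}

\paragraph{Two configurations.} Let $\epsilon_1=(1-\epsilon_0)/4$ and $\sigma_j=1$. Fix loadings $\alpha_j$ with first coordinate 1 such that, for every unit $z\in\R^q$,
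\[
\frac14\le\frac1p\sum_j(z\T\alpha_j)^2\le4\qquad\text{and}\qquad\#\{j:|z\T\alpha_j|\le2\kappa\}\le\epsilon_1p .
\]
These exist when $\kappa\le\epsilon_1$ is small and $p\ge Cq$. Indeed, if the other coordinates are independent $N(0,1)$, then the first property holds with high probability by concentration of the sample second moment matrix \citep[Section 4.7]{vershynin2018}. The second does too, by Lemma~\ref{lem:elem}~i) and \eqref{eq:vc} for slabs.

Let $Q$ be an $n\times q$ matrix with orthonormal columns orthogonal to $X$. For $0<d\le1$, obtain $Z_\pm$ by adding $\pm dX$ to the first column of $Q$. Then $Z_\pm\alpha_j=Q\alpha_j\pm dX$, and in either configuration
\[
\tfrac12\|Z_\pm\T v\|\le\|v\|_*\le2\|Z_\pm\T v\| .
\]
Condition~\ref{c1} holds, because the singular values of $Z_\pm$ are at least 1 and $\dist(X,\V_0)=(1+d^2)^{-1/2}$. If at most $\min(\epsilon,\epsilon_1)p$ genes are non-null, then \eqref{eq:eps} holds, and so does Condition~\ref{c2}, since $1-2\epsilon_1\ge\epsilon+\kappa$.

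Any $q$-dimensional $\V$ is orthogonal to some unit vector $v$ in the span of $Q$ and $X$. The average of $\|Z_+\T v\|^2$ and $\|Z_-\T v\|^2$ is $\|Q\T v\|^2+d^2(X\T v)^2\ge d^2$. So the losses in the two configurations satisfy
\begin{equation}\label{eq:sep}
\max\{L_+(\V),L_-(\V)\}\ge d/2 .
\end{equation}

\paragraph{The configurations cannot be distinguished.} Suppose $\epsilon>0$. Apply Lemma~\ref{lem:moments} with
\[
s=\min(\epsilon,\epsilon_1)/10,\qquad K=\lceil\log(e+128s^2p)\rceil,\qquad M=\sqrt K/6,
\]
so that $d=s/(120\sqrt K)$. Under $Z_\pm$, let the effects be i.i.d.\ copies of $\pm\beta$. The two laws of $Y_j$ differ only in the independent coordinate $X\T Y_j$. Its density $f_\pm$ is that of $\pm(d+\beta)+N(0,1)$.

We have $f_++f_-\ge2(1-s)e^{-d^2/2}\phi\ge\phi$. Also $|\E(d+\beta)^k|\le d^k+s(2M)^k\le2s(2M)^k$ for $k\ge1$. Expanding in Hermite polynomials, and using $k!\ge(K/e)^k$ for $k>K$,
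\[
\int(\sqrt{f_+}-\sqrt{f_-})^2\le\int\frac{(f_+-f_-)^2}{\phi}=\sum_{k>K,\ k\text{ odd}}\frac{4\{\E(d+\beta)^k\}^2}{k!}\le16s^2\sum_{k>K}\Big(\frac e9\Big)^k\le8s^23^{-K}.
\]
So the total variation distance between the two laws of the full data is at most $(8ps^23^{-K})^{1/2}\le1/4$.

By \eqref{eq:sep}, in one of the two configurations $L(\hat\V)\ge d/2$ with probability at least $3/8$. This is the bound for random unimodal effects. By Markov's inequality, more than $\min(\epsilon,\epsilon_1)p$ genes are non-null with probability at most $1/10$. Since $3/8-1/10>1/4$, the bound also holds with probability at least $1/4$ for some fixed effects that satisfy the conditions.

This gives the second term in \eqref{eq:lower}. For the first term, take all effects to be zero and $d=1/(4\sqrt p)$. The total variation distance is again at most $1/4$. We use whichever construction has the larger $d$. \qed

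\subsection{Proof of Theorem~\ref{thm:power}}

Constants now depend on $\kappa$ and $B$. Put $s=\eta/(4\Lambda)\le1/4$.

\paragraph{Comparison for one gene.} Condition on the pilot set and its data, and suppose that $\cE$ holds. We claim that for every gene $j$ outside the pilot set and every $t>0$,
\begin{equation}\label{eq:dom}
\Pr(T_j\ge t)\ge(1-\omega)\Pr\{(1-s)T_j^*\ge t\},\qquad\omega=\min(1,Cr/s).
\end{equation}

We start with the denominator. By \eqref{eq:resid} and Condition~\ref{c3}, $\|\Pi_{\hat\W^\perp}m_j\|=\|\Pi_{\hat\W^\perp}a_j\|\le Cr$. A noncentral $\chi^2_\nu$ law with noncentrality $x^2$ is a Poisson mixture that gives weight $e^{-x^2/2}\ge1-x$ to the central law. So, with probability at least $1-Cr$ and independently of the numerator, the denominator of $T_j$ equals $\sigma_jS$, where $\nu S^2\sim\chi^2_\nu$.

Now consider the numerator. By symmetry we may restrict $\cU$ to vectors with $v\T v_0\ge0$. Each such $v$ has $\kappa\|\Pi_{\V_0}v\|\le\|v\|_*\le Cr$ by Theorem~\ref{thm:rate}, and $\|\Pi_{\W_0^\perp}v\|\le Cr$ by \eqref{eq:resid}. Hence $\|v-v_0\|\le Cr$. Fix one such vector $v_1$. Let $g=v_1\T E_j$, and let $g'\sim N_q(0,I)$ hold the other coordinates of $\Pi_{\hat\W}E_j$ in an orthonormal basis of $\hat\W$. Put $\theta=b_jv_0\T X$ and $U=|\theta+g|$. Then $U$, $g'$ and $S$ are independent, and $U/S$ has the law of $T_j^*$.

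By Condition~\ref{c3} and $|b_j|\le|\theta|/\kappa$, every such $v$ satisfies
\[
|v\T Y_j/\sigma_j-\theta-g|\le|v\T a_j|+|b_j|\,\|v-v_0\|+\|v-v_1\|(|g|+\|g'\|)\le C_2r\,(U+1+|\theta|+\|g'\|).
\]
We may assume $C_2r\le s/2$, since otherwise \eqref{eq:dom} is trivial. The numerator of $T_j$ is then at least $(1-s)\sigma_jU$ on the event
\[
\mathcal G=\{U\ge(2C_2r/s)(1+\|g'\|)(1+|\theta|)\}.
\]
By Lemma~\ref{lem:elem}~i) and $\E\|g'\|\le\sqrt q\le B$, we have $\Pr(\mathcal G)\ge1-Cr/s$. Given $g'$ and $S$, the events $\mathcal G$ and $\{(1-s)U\ge tS\}$ are both increasing in $U$, so they are positively correlated. The first does not involve $S$ and the second does not involve $g'$. Averaging over these independent variables gives
\[
\Pr[\mathcal G\cap\{(1-s)U\ge tS\}]\ge\Pr(\mathcal G)\Pr\{(1-s)U\ge tS\}.
\]
This proves \eqref{eq:dom}.

\paragraph{Comparison of the rejection sets.} Let $(\tilde T_1,\dots,\tilde T_p)$ be an independent copy of the oracle statistics. Let $\zeta_1,\dots,\zeta_p$ be independent Bernoulli$(1-\omega)$ variables, independent of everything else. Given the pilot set and its data, the $T_k$ are independent. On $\cE$, \eqref{eq:dom} says that each is stochastically at least $\zeta_k(1-s)\tilde T_k$. Also, on $\cE$, FLOSS uses a level of at least $\gamma''=\gamma'/(1-\eta)^2$. The BH rejection set increases with the statistics and with the level. Therefore
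\[
\Pr(j\in\cR)\ge\Pr(\cE,\ j\in\cR'),
\]
where $\cR'$ is the result of BH at level $\gamma''$ applied to the statistics $\zeta_k(1-s)\tilde T_k$, with pilot genes again given the $p$-value $\infty$.

Let $\tilde\cR$ be the result of BH at level $\gamma'$ applied to the $\tilde T_k$. It has the law of $\cR^*(\gamma')$. Condition on the $\tilde T_k$, and suppose that $j\in\tilde\cR$ and $K:=|\tilde\cR|\ge R$. Call gene $k$ \emph{lost} if it is a pilot gene or if $\zeta_k=0$. Each gene is lost with probability at most $\rho+\omega$. By Markov's inequality, with probability at least $1-\delta-2(\rho+\omega)/\eta$ the following all occur: $\cE$ holds, $j$ is not lost, and at most $\eta K$ members of $\tilde\cR$ are lost.

Suppose that they do occur. Apply Lemma~\ref{lem:elem}~ii) at the value of $t$ with $\bar F_\nu(t)=\gamma'K/p$. Each member of $\tilde\cR$ that is not lost then enters $\cR'$ with a $p$-value of at most
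\[
e^\eta\frac{\gamma'K}p\le\frac{\gamma''(1-\eta)K}{p}.
\]
There are at least $(1-\eta)K$ such genes, so BH rejects all of them, including $j$. Since $\omega\le Cr\Lambda/\eta$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:eb}}

By \eqref{eq:vc}, the pair $(\V_0,H_0)$ is retained on an event $\cE'$ of probability at least $1-\delta$. On $\cE'$ we have $\ulfdr_j\ge\lfdr_j$ for all $j$. The posterior expected false discovery proportion of any rule is the average of $\lfdr_j$ over its rejections. For EB-FLOSS this is at most $\gamma-\delta$ on $\cE'$. This proves i).

For ii) we use a compactness argument in the style of \citet{kiefer1956}.

\begin{lemma}\label{lem:stable}
Under the assumptions of Theorem~\ref{thm:eb}~ii), let $(\V_k,H_k)$ be admissible pairs with $Q_{H_k}\to Q_{H_0}$ on every affine half-space. Then for every $y\notin\W_0$,
\[
\limsup_k\lfdr_{\V_k,H_k}(y)\le\lfdr_{\V_0,H_0}(y).
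\]
\end{lemma}
\begin{proof}
By the Cram\'er--Wold theorem, $Q_{H_k}\to Q_{H_0}$ weakly. For any ball, $N_n(\mu,\sigma^2I)$ puts mass at least $1/2$ outside it once $\|\mu\|+\sigma$ is large. So the $H_k$ are tight on $\R^n\times[0,\infty)$. Let $\W_k\supseteq\V_k+\R X$ have dimension $q+1$, and let $H_k'$ be the restriction of $H_k$ to $\{\mu\in\V_k\}$. It suffices to prove the claim along subsequences on which
\[
\V_k\to\V,\qquad\W_k\to\W,\qquad H_k\to H,\qquad H_k'\to H' .
\]
Then $Q_H=Q_{H_0}$, and $H$ is supported on $\{\mu\in\W\}$. Also $H'\le H$, and $H'$ is supported on $\{\mu\in\V\}$ with mass at least $1-\epsilon$.

We show that $H=H_0$. Take unit vectors $u\perp\W$ and $u_0\perp\W_0$. For $Y\sim N_n(\mu,\sigma^2I)$,
\[
\E e^{-(u\T Y)^2}=(1+2\sigma^2)^{-1/2}\exp\{-(u\T\mu)^2/(1+2\sigma^2)\},
\]
and similarly for $u_0$. So $e^{-(u\T Y)^2}-e^{-(u_0\T Y)^2}$ has mean at least $0$ under $Q_H$, and at most $0$ under $Q_{H_0}$. The mean is therefore zero, which forces $u\T\mu=0$ almost surely under $H_0$, as well as under $H$. For $t\perp u$ and $x\in\R$, the common characteristic function at $t+xu$ is thus the integral of
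\[
e^{it\T\mu}\,e^{-\sigma^2\|t\|^2/2}\,e^{-\sigma^2x^2/2}
\]
against either distribution. As a function of $x^2/2$, this integral is the Laplace transform of a finite complex measure in $\sigma^2$. By uniqueness of Laplace transforms, $e^{it\T\mu}1\{\sigma\in D\}$ has the same integral under $H$ and $H_0$ for every Borel set $D$. By uniqueness of Fourier transforms, $H=H_0$.

It follows that $H_0(\mu\in\V)\ge1-\epsilon$. By assumption $\V=\V_0$, and hence $\W=\W_0$. For $y\notin\W_0$ there is then a $c>0$ with $\dist(y,\W_k)\ge c$ for all large $k$. On $\{\|\mu-y\|\ge c\}\times[0,\infty)$ the function $N_n(y\mid\mu,\sigma^2I)$, extended by zero at $\sigma=0$, is bounded and continuous. So the denominator of $\lfdr_{\V_k,H_k}(y)$ converges to the true denominator, which is positive. The numerator converges to $\int N_n(y\mid\mu,\sigma^2I)\,dH'$, which is at most the true numerator.
\end{proof}

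Let $D_p(y)\in[0,1]$ be the supremum of $\lfdr_{\V,H}(y)-\lfdr_{\V_0,H_0}(y)$ over admissible pairs for which $Q_H$ is within $2\Delta$ of $Q_{H_0}$ on every affine half-space. This function is not random. By Lemma~\ref{lem:stable} it tends to zero off the null set $\W_0$. By dominated convergence, $S_p:=\sum_jD_p(Y_j)$ has mean $o(p)$. On $\cE'$ we have $0\le\ulfdr_j-\lfdr_j\le D_p(Y_j)$. This proves the first claim in ii).

For the second, let $\cR$ and $\cR^\dagger$ be the rejection sets of EB-FLOSS and of the competing rule. Work on $\cE'$, with $p$ so large that $\gamma-\delta>\gamma'$. If $|\cR^\dagger|\le S_p/(\gamma-\delta-\gamma')$, then the competing rule makes at most that many true discoveries. Otherwise the average of $\ulfdr_j$ over $\cR^\dagger$ is at most $\gamma-\delta$. Then $|\cR|\ge|\cR^\dagger|$, and since $\cR$ holds the smallest values of $\ulfdr_j$,
\[
\sum_{j\in\cR}(1-\lfdr_j)\ge\sum_{j\in\cR}(1-\ulfdr_j)\ge\sum_{j\in\cR^\dagger}(1-\ulfdr_j)\ge\sum_{j\in\cR^\dagger}(1-\lfdr_j)-S_p .
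\]
The first and last sums are the posterior expected numbers of true discoveries. The complement of $\cE'$ costs at most $p\delta=1$ in expectation. Taking expectations completes the proof. \qed

\subsection{Conditions~\ref{c1} and~\ref{c2} for random effects}\label{app:iid}

Consider case ii) in Section~\ref{sec:floss}. By the law of large numbers, with probability tending to one,
\[
c\|\Pi_{\V_0}v\|\le\|v\|_*\le C\|\Pi_{\V_0}v\|\quad\text{for all }v.
\]
This gives Condition~\ref{c1} for small $\kappa$. In Condition~\ref{c2} we may take $v$ to be a unit vector in $\W_0$. A null gene with $|v\T m_j|\le\kappa\|v\|_*$ has $|z\T a_j|\le C\kappa$, where $z=\Pi_{\V_0}v/\|\Pi_{\V_0}v\|$. A non-null gene with this property has $|v\T m_j|\le C\kappa$.

By assumption, $\Pr(z\T a_j=0)=0$ for every unit $z\in\V_0$, and $\Pr(v\T m_j=0,\,b_j\ne0)=0$ for every unit $v\in\W_0$. By compactness of the unit spheres, the probabilities of the two events in the previous paragraph tend to zero with $\kappa$, uniformly in $z$ and $v$. Choose $\kappa\le(1-\epsilon)/2$ so that they sum to at most $(1-\epsilon)/4$. Condition~\ref{c2} then follows from \eqref{eq:vc} for slabs. \qed

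\end{document}
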